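\documentclass{amsart}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\newword}[1]{\emph{\textbf{#1}}}
\newcommand{\key}{\kappa}
\newcommand{\fund}{\mathfrak{F}}
\newcommand{\SSKT}{\mathrm{SSKT}}
\newcommand{\des}{\mathrm{des}}
\newcommand{\Inv}{\mathrm{Inv}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bp}{\mathbf{p}}

\begin{document}

\title[Key positivity of skew key polynomials]{Key positivity of skew key polynomials:\\ a counterexample, a flagged rule, and a classification}
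\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Assaf and van Willigenburg attach a skew key polynomial to each interval of the key poset and assert that it is always key positive. We show that this fails for an interval of rank three, and we prove two replacements. First, for every interval and every flag that increases with the row lengths of the inner shape, the flagged skew key tableaux form a union of Demazure crystals. This gives a nonnegative Littlewood--Richardson rule on the whole poset, containing the flagged skew Schur case of Reiner and Shimozono. Second, we characterize the intervals whose original skew key polynomial is key positive and stays so when rows are added at the bottom. We deduce an explicit description of the inner shapes that give positivity for all outer shapes and all shifts.
\end{abstract}

\maketitle

%
\section{Introduction}
%
\label{sec:introduction}

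The Littlewood--Richardson rule \cite{LR34} writes each skew Schur polynomial as a nonnegative sum of Schur polynomials, with coefficients that count certain saturated chains in Young's lattice. The \emph{key polynomials} $\key_{\bb}$, which are the characters of Demazure modules for the general linear group \cite{Dem74,RS95}, extend the Schur polynomials to a basis of the full polynomial ring. One would like a skew version of them that is \emph{key positive}, meaning a nonnegative combination of key polynomials.

Several such results are known when the inner shape is a partition. Reiner and Shimozono \cite[Theorem~20]{RS95} expanded flagged skew Schur polynomials into keys, and Assaf \cite[Theorem~4.10]{Ass-W} treated skew key polynomials with weakly increasing inner shape. Positivity of this kind is often explained by \emph{Demazure crystals}. These have been built on key tableaux by Assaf and Schilling \cite{ASch18}, on flagged key tableaux by Wen \cite{Wen}, on flagged skew Young tableaux by Kundu, Raghavan, Sathish Kumar and Viswanath \cite{KRSV}, and on Kohnert diagrams of southwest shapes by Assaf \cite{Ass-K}. Products of key polynomials need not be key positive. Kouno \cite{Kou20} and Assaf, Dranowski and Gonz\'alez \cite{ADG} determined when a tensor product of Demazure crystals splits into Demazure crystals.

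To reach arbitrary inner shapes, Assaf and van Willigenburg \cite{AvW} introduced the \emph{key poset} on weak compositions and defined a \emph{skew key polynomial} $\key_{\bd/\ba}$ whenever $\ba\preceq\bd$. Their main theorem \cite[Theorem~4.8]{AvW} asserts that $\key_{\bd/\ba}$ is always key positive, with one key polynomial for each weak dual equivalence class. This assertion is false. We have $(0,2,0)\prec(1,3,1)$, while
\[ \key_{(1,3,1)/(0,2,0)}=\key_{(2,0,1)}+\key_{(1,2,0)}-\key_{(2,1,0)} . \]
The computation is in Example~\ref{ex:counter}, and Remark~\ref{rem:reading} deals with another possible reading of their definition.

In this paper we find what is true instead. Section~\ref{sec:poset} develops the facts we need about chains in the key poset, and Section~\ref{sec:poly} recalls the polynomials and crystals. The main results are in Section~\ref{sec:skew}. The trouble with $\key_{\bd/\ba}$ is that it bounds the entries of a row by the height of that row, whereas the bounds should increase with the row lengths of $\ba$. Theorem~\ref{thm:flag} shows that any bounds of the latter kind give a union of Demazure crystals, and so a nonnegative rule, for \emph{every} pair $\ba\preceq\bd$. We then return to the original polynomials. Theorem~\ref{thm:classify} shows that $\key_{\bd/\ba}$ is key positive, and remains so when rows are added at the bottom, if and only if $\bd/\ba$ avoids one configuration, which we call an \emph{overhang}. Finally, Theorem~\ref{thm:inner} shows that an inner shape $\ba$ gives positivity for all outer shapes and all shifts if and only if each row of $\ba$ that lies above a longer row also lies above a row that is longer by exactly one. This extends Assaf's theorem to the largest possible class of inner shapes that is closed under shifting. None of the proofs uses weak dual equivalence.

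%
\section{Posets}
%
\label{sec:poset}

We identify a \newword{weak composition} $\ba=(a_1,\ldots,a_n)$ with the diagram having $a_r$ left-justified cells in row $r$, where row $1$ is at the bottom. The cell in row $r$ and column $c$ is $(r,c)$. We write $\epsilon_r$ for the $r$th unit vector, $\times$ for concatenation, and
\[ \Inv(\ba)=\{(i,j) : i<j,\ a_i>a_j\}. \]

\begin{definition}[\cite{AvW}]
  The \newword{key poset} on weak compositions of length $n$ is given by $\ba\preceq\bd$ if and only if $\ba\subseteq\bd$ and $\Inv(\ba)\subseteq\Inv(\bd)$.
\end{definition}

In \cite[Definition~2.1]{AvW} an inversion $(i,j)$ is required to persist only when $d_j>a_j$. The two definitions agree, since it persists automatically when $d_j=a_j$.

Fix $\ba\preceq\bd$, and let $N$ be the number of cells of $\bd/\ba$. Row $r$ is \newword{active} if $a_r<d_r$, and its \newword{first cell} is then $(r,a_r+1)$. The \newword{inner order} on active rows is defined by
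\[ r\lhd r' \quad\text{if}\quad a_r<a_{r'}, \text{ or } a_r=a_{r'} \text{ and } r<r'. \]

Adding a cell $(r,c)$ at the end of a row preserves all inversions unless some lower row has length exactly $c$. Such a row \newword{blocks} the cell. A \newword{chain of shape $\bd/\ba$} is a sequence of cells $z_1,\ldots,z_N$ that can be added in turn, unblocked, to pass from $\ba$ to $\bd$. These are the saturated chains of the key poset \cite[Theorem~2.3]{AvW}. One always exists: fill the active rows one at a time in decreasing inner order. While row $r$ is being filled, a lower row $r'$ has length $a_{r'}$ if $a_{r'}\le a_r$, and length $d_{r'}>d_r$ otherwise. By an \newword{initial segment} we mean an initial segment of a chain of shape $\bd/\ba$.

Row $r$ is \newword{free} if no lower row of $\ba$ has length $a_r+1$, and it is \newword{initial} if some chain begins in it. Thus $r$ is initial if and only if it is active and free and no $r'>r$ has $a_{r'}=a_r$ and $d_{r'}\ge d_r$.

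If $z_k$ lies in column $c_k$, then the \newword{word} of the chain is $c_N\cdots c_1$. Let positive integers act on weak compositions on the right: $\bp\cdot c$ is obtained by removing a cell from the lowest row of length $c$, and is undefined if there is no such row. A chain is determined by its word, and the words of chains of shape $\bd/\ba$ are exactly the words $w$ with $\bd\cdot w=\ba$. Recall that \newword{Knuth equivalence} of words is generated by
\[ prq\equiv rpq \quad (p\le q<r), \qquad\qquad qpr\equiv qrp \quad (p<q\le r). \]

\begin{lemma}
  Knuth equivalent words act in the same way. Two adjacent letters that differ by at least $2$ may be interchanged without changing the cells they remove.
  \label{lem:knuth}
\end{lemma}

\begin{proof}
  The letter $c$ sees only rows of length $c$ and creates a row of length $c-1$, which gives the second statement. Two Knuth relations remain. Let $A$ and $B$ be the sets of rows of lengths $c$ and $c+1$.

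  The words $c\,(c+1)\,c$ and $(c+1)\,c\,c$ are defined exactly when $A$ and $B$ are nonempty. Both remove the cell in column $c+1$ from row $\min B$, and the cells in column $c$ from the two lowest rows of $A\cup\{\min B\}$.

  The words $(c+1)\,c\,(c+1)$ and $(c+1)(c+1)\,c$ are defined exactly when $|B|\ge2$. Both remove the cells in column $c+1$ from the two lowest rows of $B$, and the cell in column $c$ from the lowest row of $A\cup\{\min B\}$.
\end{proof}

So the chains of shape $\bd/\ba$ fall into full \newword{Knuth classes}. Sorting each shape along a chain turns these into dual equivalence classes of skew Young tableaux. They will play the part of the weak dual equivalence classes in \cite{AvW}.

\begin{lemma}
  Delete the inactive rows of $\bd/\ba$ and stack the others in inner order, obtaining $\bd^*/\ba^*$ with $\ba^*$ weakly increasing. This carries each chain of shape $\bd/\ba$ to a chain of shape $\bd^*/\ba^*$ with the same word. If $\ba$ is weakly increasing, then every chain of shape $\bd^*/\ba^*$ arises in this way.
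  \label{lem:sort}
\end{lemma}

\begin{proof}
  Suppose a chain adds the cell $(r,c)$, and let $r'\lhd r$. If $r'<r$, then row $r'$ does not have length $c$. If $r'>r$, then $(r,r')$ is an inversion of $\ba$, hence of every shape on the chain, and so row $r'$ has length less than $c$. Thus the cell is still unblocked after restacking. If $\ba$ is weakly increasing, then the active rows keep their order. Moreover an inactive row $r'$ never blocks, because $a_{r'}\le a_r$ for all $r>r'$.
\end{proof}

The next lemma lets us move a cell to the front of a chain and then put it back where we need it.

\begin{lemma}
  Let $i$ be a row of $\bd/\ba$.
  \begin{enumerate}
  \item If some initial segment lies entirely above row $i$ and meets a row $r$ with $a_r<a_i$, then there is an initial row $j>i$ with $a_j<a_i$.
  \item Suppose $i$ is active and $j>i$ is an initial row with $a_j<a_i$. Let $y$ and $z$ be the first cells of rows $j$ and $i$. In any chain, let $W$ be the subsequence of cells that precede $z$ and lie in rows $r$ with $a_r\ge a_i$. Then $W,y,z$ is an initial segment.
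  \end{enumerate}
  \label{lem:move}
\end{lemma}

\begin{proof}
  (1) Let $y$ be the earliest cell of the segment that lies in a row $j$ with $a_j<a_i$. It is the first cell of that row. Row $i$ still has length $a_i$ and does not block $y$, so the column of $y$ is at most $a_i-1$. All earlier cells are in columns at least $a_i+1$. By Lemma~\ref{lem:knuth}, $y$ can be moved to the front.

  (2) Call a row $r$ \emph{long} if $a_r\ge a_i$ and \emph{short} otherwise. As $j$ is free, $a_j\le a_i-2$. While we add $W,y,z$, the short rows have length less than $a_i$ and so block neither $z$ nor any cell of $W$. The long rows have the same lengths as in the given chain, so they do not block these cells either. The cell $y$ is unblocked, since $j$ is free and every row that has grown has length greater than $a_i$.

  It remains to see that the resulting shape $\bp$ satisfies $\Inv(\bp)\subseteq\Inv(\bd)$. An inversion between two long rows is an inversion of a shape on the given chain. An inversion between two short rows is an inversion of $\ba+\epsilon_j\preceq\bd$. An inversion between a long row and a short row is an inversion of $\ba$.
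\end{proof}

%
\section{Polynomials}
%
\label{sec:poly}

A \newword{standard skew key tableau} is a chain with the entry $N+1-k$ written in the cell $z_k$ \cite[Theorem~4.1]{AvW}. We identify the tableau with the chain. The \newword{runs} of a sequence of cells are its maximal consecutive pieces in which the columns strictly increase.

The \newword{fundamental slide polynomial} $\fund_{\bb}$ of Assaf and Searles \cite{AS17} is the sum of $x^{\bg}$ over weak compositions $\bg$ whose nonzero parts refine those of $\bb$ and which satisfy $g_1+\cdots+g_k\ge b_1+\cdots+b_k$ for all $k$. We set $\fund_{\varnothing}=0$.

\begin{definition}
  Let $\phi$ be an integer-valued function on the active rows, and let $T$ be a chain with runs $\tau_1,\ldots,\tau_\ell$, in order. Put $t_0=\infty$, and let $t_k$ be the minimum of $t_{k-1}-1$ and the values of $\phi$ on the rows that meet $\tau_k$. The \newword{weak descent composition} $\des_\phi(T)$ has the part $|\tau_k|$ in position $t_k$ and zeros elsewhere. If $t_\ell\le0$, then $\des_\phi(T)=\varnothing$.
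\end{definition}

When $\phi(r)=r$ we write $\des(T)$. This is \cite[Definition~3.5]{AvW}, due to Assaf \cite{Ass-W}, applied to the entries of the skew tableau.

\begin{definition}[\cite{Ass-W,AvW}]
  The \newword{skew key polynomial} is
  \[ \key_{\bd/\ba}=\sum_T\fund_{\des(T)}, \]
  where the sum is over all chains $T$ of shape $\bd/\ba$. If $\ba=0^n$, it is the key polynomial $\key_{\bd}$.
  \label{def:skewkey}
\end{definition}

We will work with monomials. A \newword{labeling} of a sequence of cells is a weakly decreasing sequence of integers, one for each cell, such that cells with equal labels move strictly to the right. Equivalently, the labels weakly decrease and drop strictly between runs. A \newword{semistandard tableau} is a chain with a labeling by positive integers, and its weight records how often each label occurs. A labeling is
\begin{itemize}
\item \newword{$\phi$-bounded} if each label in row $r$ is at most $\phi(r)$;
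\item \newword{$\phi$-run-bounded} if each label is at most $\phi(r)$ for every row $r$ that meets its run.
\end{itemize}
When $\phi(r)=r$ we say \newword{row-bounded} and \newword{run-bounded}.

The monomials of $\fund_{\des_\phi(T)}$ correspond to the positive labelings of $T$ whose labels on $\tau_k$ are at most $t_k$. Since labels drop between runs, this says
\begin{equation}
  \fund_{\des_\phi(T)}=\sum_{U}x^{\mathrm{wt}(U)},
  \label{e:slide}
\end{equation}
where $U$ ranges over the $\phi$-run-bounded semistandard tableaux with chain $T$.

\begin{definition}
  A \newword{flag} for $\bd/\ba$ is an integer-valued function $\phi$ on the active rows that weakly increases in the inner order. Let $\SSKT^\phi(\bd/\ba)$ be the set of $\phi$-bounded semistandard tableaux. Its generating polynomial is the \newword{flagged skew key polynomial} $\key^\phi_{\bd/\ba}$.
\end{definition}

Every shape has flags. The largest one with $\phi(r)\le r$ is
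\begin{equation}
  \phi_0(r)=\min\{\, i \text{ active} : i=r \text{ or } a_i>a_r \,\}.
  \label{e:phi0}
\end{equation}

\begin{lemma}
  If $\phi$ is a flag, then every $\phi$-bounded tableau is $\phi$-run-bounded. Hence $\key^\phi_{\bd/\ba}=\sum_T\fund_{\des_\phi(T)}$, summed over all chains of shape $\bd/\ba$.
  \label{lem:flagslide}
\end{lemma}

\begin{proof}
  Let $y$ precede $z$ in a run, in rows $r$ and $r'$ with $\phi(r')<\phi(r)$. We must show that the label of $y$ is at most $\phi(r')$. Since $r'\lhd r$, the first cell of row $r'$ is weakly left of $y$. It comes no later than $z$, and every cell after $y$ up to $z$ is strictly right of $y$. So it precedes $y$, and the bound follows.
\end{proof}

We now recall the crystals. Fix $M$ at least as large as every bound under discussion. A \newword{matrix} is a sequence $(C_1,\ldots,C_M)$ of finite sets of columns, and we say that column $c$ contains the label $s$ if $c\in C_s$. Its word is $C_1C_2\cdots C_M$, with each set written in decreasing order. The semistandard tableaux of shape $\bd/\ba$ with labels at most $M$ are then the matrices whose word $w$ satisfies $\bd\cdot w=\ba$.

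Matrices form a $\mathfrak{gl}_M$-crystal, the tensor product of their columns from left to right in Kashiwara's convention. Explicitly, write $+$ for each column that contains $s$ but not $s+1$, write $-$ for each column that contains $s+1$ but not $s$, and repeatedly cancel adjacent pairs $+-$. Then $f_s$ changes $s$ to $s+1$ at the leftmost remaining $+$, and $e_s$ changes $s+1$ to $s$ at the rightmost remaining $-$. If there is no such sign, the result is $0$.

For a set $X$ of matrices, let $\mathfrak{D}_sX=\{f_s^kU : U\in X,\ k\ge0\}\setminus\{0\}$. A \newword{Demazure crystal} is a set obtained from a single highest weight element by applying operators $\mathfrak{D}_s$. Call $X$ a \newword{Demazure subset} if its intersection with each connected component is empty or a Demazure crystal. Clearly $\mathfrak{D}_s$ preserves Demazure subsets. We use three published results.
\begin{enumerate}
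\item[(C1)] (Dual RSK; see \cite{vL06}.) The operators $e_s$ and $f_s$ preserve the Knuth class of $C_sC_{s+1}$. Two matrices lie in the same component if and only if their words are Knuth equivalent.
\item[(C2)] (Kashiwara \cite{Kas93}.) The character of a Demazure crystal is a key polynomial, and every key polynomial arises in this way. A Demazure crystal meets each $s$-string in the empty set, the top element alone, or the whole string.
\item[(C3)] (Lakshmibai, Littelmann and Magyar \cite{LLM02}; Joseph \cite{Jos03}.) If $u$ is a highest weight element and $X$ is a Demazure crystal, then $\{u\}\otimes X$ is a Demazure subset.
\end{enumerate}

By (C2), Demazure crystals are closed under $e_s$. Suppose $\beta_s>\beta_{s+1}$, and let $\beta'$ be $\beta$ with these two parts interchanged. Then $e_s^{\beta_s-\beta_{s+1}}$ maps the elements of weight $\beta'$ injectively to those of weight $\beta$. Therefore
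\begin{equation}
  [x^{\beta}]F\ge[x^{\beta'}]F \qquad\text{for every key positive polynomial } F.
  \label{e:ineq}
\end{equation}

%
\section{Littlewood--Richardson rules}
%
\label{sec:skew}

We start with the counterexample.

\begin{example}
  Let $\ba=(0,2,0)$ and $\bd=(1,3,1)$. The only inversion of $\ba$ is $(2,3)$, so $\ba\prec\bd$. The cell $(3,1)$ must be added before $(1,1)$, and the cell $(2,3)$ may be added at any time. The three tableaux are shown in Fig.~\ref{fig:counter}. They give
  \[ \key_{\bd/\ba}=\fund_{(2,0,1)}+\fund_{(1,2,0)}=x_1^2x_2+x_1^2x_3+x_1x_2^2=\key_{(2,0,1)}+\key_{(1,2,0)}-\key_{(2,1,0)}. \]
  Summing over row-bounded semistandard tableaux instead does not help. That gives $x_1(x_2+x_3)(x_1+x_2)=\key_{\bd/\ba}+\key_{(1,1,1)}$, which has the same negative term.
  \label{ex:counter}
\end{example}

\begin{figure}[ht]
  \[
  \begin{array}{c@{\qquad\qquad}c@{\qquad\qquad}c}
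    \begin{array}{|ccc} 3 & & \\ \bullet & \bullet & 1 \\ 2 & & \\ \hline \end{array} &
    \begin{array}{|ccc} 3 & & \\ \bullet & \bullet & 2 \\ 1 & & \\ \hline \end{array} &
    \begin{array}{|ccc} 2 & & \\ \bullet & \bullet & 3 \\ 1 & & \\ \hline \end{array} \\ \\
    (3|21) & (32|1) & (3|2|1) \\
    (2,0,1) & (1,2,0) & \varnothing
  \end{array}
  \]
  \caption{\label{fig:counter}The standard tableaux of shape $(1,3,1)/(0,2,0)$, with their runs and weak descent compositions. Cells of $\ba$ are marked $\bullet$.}
\end{figure}

The first two tableaux form one class, and their sum is not a key polynomial. The argument in \cite{AvW} restricts a weak dual equivalence from shape $\bd$ to shape $\bd/\ba$. It breaks down because the weak descent composition of a skew tableau is not the truncation of that of a completed tableau: the entries placed in $\ba$ push the later runs downward.

With a flag, positivity holds on the whole poset.

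\begin{theorem}
  Let $\ba\preceq\bd$, and let $\phi$ be any flag for $\bd/\ba$. Then $\SSKT^\phi(\bd/\ba)$ is a Demazure subset. For each Knuth class $\mathcal{C}$ of chains, the sum $\sum_{T\in\mathcal{C}}\fund_{\des_\phi(T)}$ is either $0$ or $\key_{\bb(\mathcal{C})}$, where $\bb(\mathcal{C})$ is the lexicographically least $\des_\phi(T)\ne\varnothing$ with $T\in\mathcal{C}$. In particular,
  \[ \key^\phi_{\bd/\ba}=\sum_{\mathcal{C}}\key_{\bb(\mathcal{C})}, \]
  summed over the classes with nonzero contribution. These classes correspond to the tableaux in $\SSKT^\phi(\bd/\ba)$ in which, for all $s$ and $c$, the first $c$ columns contain at least as many labels $s$ as labels $s+1$.
  \label{thm:flag}
\end{theorem}

The proof lowers flags and strips off columns. This recursion is modeled on Magyar's character formula for flagged Weyl modules \cite{Mag98}; see also \cite{RS98}. When $\ba$ is weakly increasing the diagram $\bd/\ba$ is southwest, and that case is closely related to \cite{Ass-W,Ass-K,RS98}.

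\begin{proof}
  Suppose first that $\ba$ is weakly increasing, and write $X(\phi)=\SSKT^\phi(\bd/\ba)$. We use induction on $N$ and, for fixed $N$, on the sum of the values of $\phi$. The case $N=0$ is trivial. By Lemma~\ref{lem:sort} we may assume that all rows are active. Let $c_0=a_1+1$ be the leftmost column of $\bd/\ba$, and let $1,\ldots,k$ be the rows that meet it. A semistandard tableau lies in $X(\phi)$ if and only if, for every $t\ge0$,
  \begin{equation}
    \text{row $r$ of $\bd\cdot C_1\cdots C_t$ has length $a_r$ whenever $\phi(r)\le t$.}
    \label{e:cond}
  \end{equation}
  The labels in a column are distinct, so $X(\phi)$ is empty if $\phi(r)<r$ for some $r\le k$. Two cases remain.

  \emph{Case 1: $\phi(r)>r$ for some $r\le k$.} Take the least such $r$, and put $s=\phi(r)-1$. The rows below $r$ have flags less than $s$, and all other rows have flags greater than $s$. Lowering $\phi(r)$ to $s$ gives a flag $\phi'$. We claim that $X(\phi)=\mathfrak{D}_sX(\phi')$, which settles this case by induction.

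  By (C1) and Lemma~\ref{lem:knuth}, the operators $e_s$ and $f_s$ do not change $\bd\cdot C_1\cdots C_t$ for $t\ne s$. Since $s$ is not a value of $\phi$, condition \eqref{e:cond} for $t=s$ follows from the condition for $t=s-1$. Hence $X(\phi)$ is a union of $s$-strings, and it contains $\mathfrak{D}_sX(\phi')$.

  For the other inclusion, it suffices to show that $e_sU\ne0$ for every $U\in X(\phi)\setminus X(\phi')$. Row $r$ of $U$ contains the label $s+1$. Let $c$ be the rightmost column in which it does. Then row $r$ has the label $s+1$ in all of the columns $c_0,\ldots,c$. Suppose that $c\in C_s$. When this letter acts, row $r$ has length $c$ and all lower rows have length $c_0-1$. So the letter removes $(r,c)$, which is impossible since that cell has label $s+1$. Thus $c\notin C_s$. The columns up to $c$ therefore contain more labels $s+1$ than labels $s$, and $e_sU\ne0$.

  \emph{Case 2: $\phi(r)=r$ for all $r\le k$.} In every tableau of $X(\phi)$, the cell $(r,c_0)$ has label $r$ for $r\le k$. Let $\ba'=\ba+\epsilon_1+\cdots+\epsilon_k$, which is again weakly increasing. Letters $c_0$ have no effect on the action of larger letters. So deleting column $c_0$ maps $X(\phi)$ into $X'=\SSKT^\phi(\bd/\ba')$.

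  Conversely, take an element of $X'$ and insert the labels $1,\ldots,k$ in column $c_0$. For $r\le k$, the letter $c_0$ acts last in $C_r$. At that moment row $r$ has length $c_0$ because $\phi(r)=r$, and by induction on $r$ the lower rows have length $c_0-1$. So the letter removes $(r,c_0)$, and we obtain an element of $X(\phi)$. Hence $X(\phi)=\{u\}\otimes X'$, where $u$ is the highest weight column $\{1,\ldots,k\}$. This is a Demazure subset by induction and (C3).

  Now let $\ba$ be arbitrary. The flag $\phi$ is also a flag for the sorted shape $\bd^*/\ba^*$. By Lemma~\ref{lem:sort},
  \[ \SSKT^\phi(\bd/\ba)=\SSKT^\phi(\bd^*/\ba^*)\cap\{\text{matrices whose word $w$ satisfies } \bd\cdot w=\ba\}. \]
  The first set on the right is a Demazure subset. The second is a union of components, by Lemma~\ref{lem:knuth} and (C1). So the intersection is a Demazure subset.

  By (C1), \eqref{e:slide} and Lemma~\ref{lem:flagslide}, the sum over a Knuth class is the character of the part of $\SSKT^\phi(\bd/\ba)$ in one component. By (C2) it is $0$ or a key polynomial. Its index is as stated because $x^{\bb}$ is the lexicographically least monomial of both $\key_{\bb}$ and $\fund_{\bb}$. Finally, a Demazure crystal contains exactly one highest weight element, and the last condition in the theorem says that $e_sU=0$ for all $s$.
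\end{proof}

\begin{example}
  For $(1,3,1)/(0,2,0)$ the inner order is $1\lhd3\lhd2$. The flag $\phi_0=(1,2,2)$ gives $\key_{(1,2,0)}$, and the flag $(1,3,2)$ gives $\key_{(1,2,0)}+\key_{(1,1,1)}$.

  Given partitions $\mu\subseteq\lambda$, put $a_r=\lambda_1-\lambda_r$ and $d_r=\lambda_1-\mu_r$. Every shape on a chain is then weakly increasing. Reflecting left to right identifies $\SSKT^\phi(\bd/\ba)$ with the semistandard Young tableaux of shape $\lambda/\mu$ whose entries in row $r$ are at most $\phi(r)$. So Theorem~\ref{thm:flag} covers all flagged skew Schur polynomials of \cite[Theorem~20]{RS95}. The case $\ba=0^n$ gives the flagged key tableaux of \cite{Wen}.
\end{example}

\begin{remark}
  The definition in \cite{AvW} regards the cells of $\ba$ as holding the largest entries. We have used these entries only to decide which fillings are tableaux. This is the reading under which the polynomial depends only on $\ba$ and $\bd$, and under which $\key_{\bd-\ba}$ can appear as it does in the proof of \cite[Theorem~4.9]{AvW}.

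  One could instead fix a standard tableau $T_0$ of shape $\ba\ne0^n$, let it take part in the runs, and then discard its contribution to the weak descent composition. Let $t$ be the position assigned to the last run of $T_0$, and let $c$ be the column of its last cell. Then $t$ is at most the index of the lowest nonempty row of $\ba$. The first run of $T$ is placed at $t$ if it starts to the right of column $c$, and below $t$ otherwise. The result is therefore $\des_\phi(T)$ for the flag with $\phi(r)=t$ when $a_r\ge c$ and $\phi(r)=\min(r,t-1)$ otherwise. This variant depends on $T_0$ and involves only $x_1,\ldots,x_t$. It is key positive, as a special case of Theorem~\ref{thm:flag}.
  \label{rem:reading}
\end{remark}

We turn to the original polynomials $\key_{\bd/\ba}$. In the second tableau of Fig.~\ref{fig:counter}, the cell $(3,1)$ could carry the label $3$, yet its run continues into row $2$. This is the configuration that controls positivity.

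\begin{definition}
  An \newword{overhang} of $\bd/\ba$ is an initial segment $z_1,\ldots,z_p,z_{p+1}$ with $p\ge1$, together with a row-bounded labeling of $z_1,\ldots,z_p$, such that $z_{p+1}$ is strictly right of $z_p$ and the row index of $z_{p+1}$ is less than the label of $z_p$.
\end{definition}

In an overhang, $z_1,\ldots,z_p$ all lie above the row of $z_{p+1}$. So $z_{p+1}$ is the first cell of its row.

\begin{lemma}
  Let $\ba\preceq\bd$.
  \begin{enumerate}
  \item If an initial segment with $q$ cells has a labeling that is row-bounded but not run-bounded, then there is an overhang with at most $q$ cells.
  \item If $\bd/\ba$ has no overhang, then there is a flag $\psi$ such that the run-bounded, row-bounded and $\psi$-bounded semistandard tableaux are the same.
  \end{enumerate}
  \label{lem:overhang}
\end{lemma}

\begin{proof}
  (1) Some cell $z_k$, with label $v$, lies in a run that meets a row below $v$. Let $z_{p+1}$ be the first cell of the run in such a row. Then $p\ge k$, because $z_1,\ldots,z_k$ have labels at least $v$. Relabeling $z_{k+1},\ldots,z_p$ with $v$ gives an overhang.

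  (2) By (1), row-bounded and run-bounded agree. Let $\psi(r)$ be the largest label that any cell in a row $r'\unlhd r$ receives in any row-bounded labeling of an initial segment. Then $\psi$ is a flag, and row-bounded tableaux are $\psi$-bounded.

  Suppose that $U$ is $\psi$-bounded but not row-bounded. Let $z$ be its earliest cell whose label $v$ exceeds its row index $i$. Then $z$ is the first cell of row $i$. Since $\psi(i)\ge v>i$, some row-bounded initial segment ends with a label greater than $i$ in a row $r\unlhd i$. This whole segment lies above row $i$. In particular $r>i$, and so $a_r<a_i$. Lemma~\ref{lem:move}(1) now gives an initial row $j>i$ with $a_j<a_i$.

  Apply Lemma~\ref{lem:move}(2) to the chain of $U$ to obtain an initial segment $W,y,z$. Each cell of $W$ precedes $z$ in $U$ and is weakly right of $z$, so its label is greater than $v$, hence at least $i+2$. Keep these labels, and give $y$ the label $i+1$. This labeling of $W,y$ is row-bounded by the choice of $z$, and $z$ is strictly right of $y$. We have produced an overhang, a contradiction.
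\end{proof}

For a weak composition $\bg$ of length $m\ge0$, we call $(\bg\times\bd)/(0^m\times\ba)$ an \newword{extension} of $\bd/\ba$. It is obtained by adding $m$ rows at the bottom. The case $\bg=0^m$ is the usual \newword{shift}.

\begin{theorem}
  Let $\ba\prec\bd$, with $N$ cells in $\bd/\ba$. The following are equivalent.
  \begin{enumerate}
  \item The shape $\bd/\ba$ has no overhang.
  \item For every extension of $\bd/\ba$ and every Knuth class $\mathcal{C}$ of its chains, the sum $\sum_{T\in\mathcal{C}}\fund_{\des(T)}$ is $0$ or a single key polynomial.
  \item The skew key polynomial of every extension of $\bd/\ba$ is key positive.
  \item The skew key polynomial of the extension by $\bg=(0^{N-1},N+1)$ is key positive.
  \item The row-bounded semistandard tableaux of shape $(0^N\times\bd)/(0^N\times\ba)$ form a Demazure subset.
  \end{enumerate}
  When these hold, the coefficient of $\key_{\bb}$ in $\key_{\bd/\ba}$ is the number of Knuth classes whose lexicographically least weak descent composition $\des(T)\ne\varnothing$ is $\bb$.
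  \label{thm:classify}
\end{theorem}

\begin{proof}
  Assume (1). We claim that no extension has an overhang. The last cell of an overhang is the first cell of its row and is not in column $1$, so it is not in one of the added rows. Neither are the other cells, which lie above it. Deleting the added rows from the chain and lowering all labels by $m$ would then give an overhang of $\bd/\ba$. This proves the claim. Now (2), (5) and the final statement follow from Lemma~\ref{lem:overhang}(2), equation \eqref{e:slide} and Theorem~\ref{thm:flag}. Clearly (2) implies (3), and (3) implies (4).

  Assume instead that there is an overhang $z_1,\ldots,z_{p+1}$, and choose one with $p$ minimal. By Lemma~\ref{lem:overhang}(1), its labeling of $z_1,\ldots,z_p$ is run-bounded. Complete the segment to a chain $z_1,\ldots,z_N$, and raise all rows and labels by $N$. Let $s>N$ be the new row index of $z_{p+1}$. The labels of $z_1,\ldots,z_p$ are greater than $s$. We show that (4) and (5) both fail.

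  For (4), let $K$ be the skew key polynomial of the extension, which has $N+1$ added cells in row $N$. Give $z_{p+1},\ldots,z_N$ the labels $N,N-1,\ldots,p+1$. Then append the cells of row $N$, all with label $1$. This is a semistandard tableau $U_0$. It is not run-bounded, because $z_p$ and $z_{p+1}$ lie in the same run. Its weight $\beta$ has $\beta_1=N+1$ and $\beta_2,\ldots,\beta_N\le1$.

  Let $\mathcal{S}$ be the set of semistandard tableaux of the extended shape in which the initial segment of cells with labels greater than $N$, taken by itself, is run-bounded. Let $S$ be its generating polynomial. The set $\mathcal{S}$ contains $U_0$ and all run-bounded tableaux, so
  \[ [x^\beta]S>[x^\beta]K. \]
  By (C1) and Lemma~\ref{lem:knuth}, $\mathcal{S}$ is closed under $e_t$ and $f_t$ for $t<N$. Hence $S$ is symmetric in $x_1,\ldots,x_N$.

  Put $\alpha=(\beta_2,\ldots,\beta_N,\beta_1,\beta_{N+1},\beta_{N+2},\ldots)$. We claim that every $U\in\mathcal{S}$ of weight $\alpha$ is run-bounded. Such a tableau has $N+1$ labels equal to $N$, so one of them lies in row $N$. No label in that row exceeds $N$, so the cell $(N,1)$ has label $N$. Being in column $1$, this cell begins a run and is the earliest cell with label $N$. The runs before it are therefore those of the initial segment with labels greater than $N$. All remaining labels are at most $N$, and every active row has index at least $N$. This proves the claim, and so
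  \[ [x^\alpha]K=[x^\alpha]S=[x^\beta]S>[x^\beta]K. \]
  But $\beta$ is obtained from $\alpha$ by moving the part $N+1$ to the left past smaller parts. By \eqref{e:ineq}, $K$ is not key positive.

  For (5), return to the shifted chain $z_1,\ldots,z_N$. Keep the labels of $z_1,\ldots,z_{p-1}$. Give $z_p$ the label $s+1$, give $z_{p+1}$ the label $s$, and give the later cells the labels $N-1,\ldots,p+1$. This tableau $U$ is row-bounded. Its only label $s$ lies strictly to the right of all its labels $s+1$. Hence $e_sU\ne0$, and $f_s$ changes the label of $z_{p+1}$ to $s+1$ without changing the word. So $f_sU$ has the label $s+1$ in row $s$ and is not row-bounded. This violates the string property in (C2).
\end{proof}

Broken strings are also the obstruction for tensor products in \cite{ADG}. There is a simple test for overhangs, which is exact when the active rows are far apart.

\begin{proposition}
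  Suppose that no initial row $j$ lies above an active row $i$ with $a_i>a_j$. Then $\bd/\ba$ has no overhang, and $\key_{\bd/\ba}=\key^{\phi_0}_{\bd/\ba}$ for the flag \eqref{e:phi0}. Conversely, if such rows exist and the indices of any two active rows differ by at least $N$, then $\bd/\ba$ has an overhang.
  \label{prop:test}
\end{proposition}

\begin{proof}
  Suppose an overhang ends in row $i$. Then $z_p$ is strictly left of column $a_i+1$, so it lies in a row $r$ with $a_r<a_i$. Lemma~\ref{lem:move}(1) contradicts the hypothesis. Thus there is no overhang, and $\key_{\bd/\ba}$ generates the row-bounded tableaux.

  Every $\phi_0$-bounded tableau is row-bounded. Suppose a row-bounded tableau has a label greater than $i=\phi_0(r)$ in row $r$. Then $i<r$ and $a_i>a_r$. The initial segment ending at that cell lies above row $i$, so Lemma~\ref{lem:move}(1) again gives a contradiction. Hence $\key_{\bd/\ba}=\key^{\phi_0}_{\bd/\ba}$.

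  For the converse, let $j$ be an initial row as in the statement. In any chain, let $z$ be the earliest cell that lies in a row $i<j$ with $a_i>a_j$. Form $W,y,z$ as in Lemma~\ref{lem:move}(2). All cells of $W$ lie above row $j$. Label the cells of $W,y$ by $j,j-1,\ldots$ in turn. The last label is at least $j-N+2>i$, so this is an overhang.
\end{proof}

Call $\ba$ \newword{tame} if, whenever $i<j$ and $a_i>a_j$, there is some $i'<j$ with $a_{i'}=a_j+1$. For instance, $\ba$ is tame if $a_{r+1}\ge a_r-1$ for all $r$. Shifting does not affect tameness.

\begin{theorem}
  Let $\ba$ be a weak composition.
  \begin{enumerate}
  \item If $\ba$ is tame, then for every $\bd\succeq\ba$ we have $\key_{\bd/\ba}=\key^{\phi_0}_{\bd/\ba}$. This polynomial is key positive, with the expansion given in Theorem~\ref{thm:classify}.
  \item If $\ba$ is not tame and $a_1=a_2=0$, then $\key_{\bd/\ba}$ fails to be key positive for some $\bd\succ\ba$ with four cells in $\bd/\ba$.
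  \end{enumerate}
  Thus $\key_{\bd/(0^m\times\ba)}$ is key positive for all $m\ge0$ and all $\bd\succeq0^m\times\ba$ if and only if $\ba$ is tame.
  \label{thm:inner}
\end{theorem}

\begin{proof}
  (1) Initial rows are free, and no free row of a tame composition lies above a longer row. So Proposition~\ref{prop:test} applies.

  (2) Choose a free row $j$ that lies above a longer row, and choose $i<j$ with $a_i$ maximal. Then row $i$ is free, $a_i\ge a_j+2$, and $2<i<j$. Put
  \[ \bd=\ba+2\epsilon_2+\epsilon_i+\epsilon_j, \]
  and let $y$ and $z$ be the first cells of rows $j$ and $i$. The cell $z$ is strictly right of $y$ and of column $2$. The two sequences
  \[ y\ \big|\ (2,1),\,(2,2),\,z \qquad\text{and}\qquad y\ \big|\ (2,1),\,z\ \big|\ (2,2) \]
  are chains, with their runs as marked. In particular $\ba\prec\bd$.

  A run-bounded tableau can contain the label $j$ only if its first run consists of $y$ alone. The second cell must then be $(2,1)$, so the chain is one of these two. The coefficient of $x_j$ in $\key_{\bd/\ba}$ is therefore
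  \[ \bigl(x_1^3+x_1^2x_2+x_1x_2^2+x_2^3\bigr)+x_1x_2^2 . \]
  So $x_1x_2^2x_j$ has coefficient $2$, while $x_1^2x_2x_j$ has coefficient $1$. By \eqref{e:ineq}, the polynomial is not key positive.
\end{proof}

\begin{example}
  The composition $\ba=(0,0,2,1)$ is tame but not weakly increasing. For $\bd=(0,1,3,2)$ the chains have words $213$, $231$ and $123$. Their weak descent compositions are $(0,2,1,0)$, $(1,2,0,0)$ and $(1,1,1,0)$. The first two form one Knuth class, and so
  \[ \key_{\bd/\ba}=\key_{(0,2,1,0)}+\key_{(1,1,1,0)}. \]
\end{example}

One question is left open. A shape with an overhang may have a key positive polynomial before any rows are added. For example, $(3,1)/(2,0)$ has an overhang, and $\key_{(3,1)/(2,0)}=x_1^2=\key_{(2,0)}$. We do not classify these shapes. Theorem~\ref{thm:classify} shows that each of them loses key positivity in the extension by $(0^{N-1},N+1)$, whereas Theorem~\ref{thm:flag} holds with no exceptions.

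\end{document}
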